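\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}\let\mathcal\mathscr

\def\sha{\mathcal{A}}
\def\shd{\mathcal{D}}
\def\she{\mathcal{E}}
\def\shh{\mathcal{H}}
\def\shm{\mathcal{M}}
\def\shn{\mathcal{N}}
\def\sho{\mathcal{O}}
\def\shp{\mathcal{P}}
\def\shr{\mathcal{R}}
\def\shx{\mathcal{X}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\Rhom}{R\shh\!om}
\newcommand{\shext}{\she\!xt}
\newcommand{\shtor}{\mathcal{T}\!or}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\cc}{{\C\textup{-c}}}
\newcommand{\pOS}{p^{-1}\sho_S}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\pD}{{}^\mathrm{p}\mathsf{D}}
\newcommand{\piD}{{}^\pi\mathsf{D}}

\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\DR}{DR}
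\DeclareMathOperator{\pDR}{{}^\mathrm{p}DR}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pSol}{{}^\mathrm{p}Sol}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\let\ov\overline
\let\wt\widetilde
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{properties}[theorem]{Properties}

\begin{document}

\title[Perversity for all values of the twistor parameter]{Perversity of the de Rham complex for all values of the twistor parameter}
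\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a holomorphic submersion $\mathcal X\to S$ and a holomorphic function $h$ on $S$ we attach two t-structures on the derived category of modules over the algebra $(\Omega^\bullet_{\mathcal X/S},hd)$. Where $h\neq0$, they extend the relative perverse t-structure and its dual from constructible complexes to all complexes. We prove that, for every coherent module over the ring of $h$-differential operators, the de~Rham complex lies in the first heart and the solution complex in the second. Neither holonomicity nor flatness is assumed. For mixed twistor $\mathcal D$-modules this gives perversity on the whole twistor line, and perversity of the Dolbeault complex, which Monteiro Fernandes and Sabbah had left open.
\end{abstract}

\maketitle

\section{Introduction}
A harmonic bundle on a complex manifold $X$ of dimension $n$ gives rise to a holomorphic bundle with a flat $z$-connection on $X\times\C$. Let $p$ be the projection to the $z$-line. Over $\C^*$, the de~Rham complex of this bundle is a resolution of a local system of $p^{-1}\sho_{\C^*}$-modules. At $z=0$ it specializes to the Dolbeault complex of a Higgs bundle \cite{Simpson92}, whose cohomology is coherent and in general not constructible. The trivial bundle already shows the difference: its de~Rham complex is the algebra $\sha_z=(\Omega^\bullet_{X\times\C/\C},zd)$, and its Dolbeault complex is $\bigoplus_k\Omega^k_X[-k]$.

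Twistor $\shd$-modules \cite{Sabbah05,Mochizuki15} are the singular counterpart of harmonic bundles. Their components are holonomic modules over the ring $\shr_{X\times\C}$ generated by $\sho_{X\times\C}$ and the vector fields $z\partial_{x_i}$. Monteiro Fernandes and Sabbah \cite{MFS13} defined a perverse t-structure on the category of $S$-$\C$-constructible complexes on a product $X\times S$. They proved that a holonomic $\shd_{X\times S/S}$-module has perverse de~Rham and solution complexes if it is strict (that is, $\sho_S$-flat) and has a strict dual. This applies to mixed twistor $\shd$-modules over $S=\C^*$. At the end of their introduction they left open how to include the value $z=0$, and how to define perversity in the Dolbeault setting.

Strictness has since been removed. After \cite{MFS19}, Fiorot and Monteiro Fernandes \cite[Th.\,4.1]{FMF18} showed that the de~Rham functor on holonomic $\shd_{X\times S/S}$-modules is t-exact for the standard and the perverse t-structures, and also for their duals. For regular holonomic modules there is a Riemann-Hilbert correspondence \cite{FMFS23}, and a formal parameter is treated in \cite{DGS11}. These results rely on constructibility, and the ring of operators does not degenerate in them. In a different direction, Bressler, Saito and Youssin \cite{BSY98} introduced a notion of filtered perversity for filtered differential complexes, and proved it for the de~Rham complex of a holonomic Cohen-Macaulay filtered $\shd_X$-module.

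We answer the question of \cite{MFS13} by using $\sha_z$ as the ring of coefficients. Over $\C^*$ this algebra is quasi-isomorphic to $p^{-1}\sho_{\C^*}$, so the derived category does not change there.

\begin{theorem}\label{th:main}
Let $\shm$ be an $\shr_{X\times\C}$-module underlying a mixed twistor $\shd$-module. After a shift by $n$, its de~Rham and solution complexes are perverse and dual perverse $\sha_z$-modules on the whole of $X\times\C$. The same holds for their restrictions to $z=z_o$, for every $z_o\in\C$. In particular, the shifted Dolbeault complex of the Higgs module $\shm/z\shm$ is a perverse and dual perverse module over $\bigoplus_k\Omega_X^k[-k]$.
\end{theorem}

Both notions are defined in Section \ref{sec:perv}, for any holomorphic submersion $p:\shx\to S$ of complex manifolds with fibres of dimension $n$, any $h\in\sho(S)$, and the algebra $\sha_h=(\Omega^\bullet_{\shx/S},hd)$. Submanifolds are understood to be complex, locally closed and of pure dimension. For an object $F$ of $\rD(\sha_h)$, consider the conditions
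\begin{align}
H^j_c(Z,F)&=0\quad\text{for $j>\dim Z$},\tag{Supp}\label{eq:supp}\\
H^j_W(\shx,F)&=0\quad\text{for $j<\codim W-n$},\tag{Cosupp$+$}\label{eq:cosupp}
\end{align}
where $Z$ runs over the submanifolds of the fibres of $p$, and $W$ over the submanifolds of $\shx$. The first one defines the part $\leq0$ of a t-structure, whose heart consists of the \emph{perverse} objects. The second one defines the part $\geq0$ of a t-structure, whose heart consists of the \emph{dual perverse} objects. For invertible $h$ and $S$-$\C$-constructible $F$, these are the notions of \cite{MFS13,FMF18}. Let $\shr_h$ be the ring whose left modules are the $\sho_\shx$-modules with a flat relative $h$-connection. It is $\shd_{\shx/S}$ for $h=1$, the ring $\shr_{X\times\C}$ for $h=z$, and the symmetric algebra of the relative tangent sheaf for $h=0$.

\begin{theorem}\label{th:main2}
For every $h$ and every coherent $\shr_h$-module $\shm$, the complex $\pDR\shm=\DR\shm[n]$ is perverse and the complex $\pSol\shm=\Sol\shm[n]$ is dual perverse.
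\end{theorem}

Thus holonomicity, strictness and the invertibility of the parameter can all be dropped. Theorem \ref{th:main} follows from Theorem \ref{th:main2} and Mochizuki's duality theorem. Corollary \ref{cor:converse} gives a converse: perversity detects the complexes of $\shr_h$-modules that are concentrated in degree zero. The assertion on $\pDR$ appears to be new even when $S$ is a point and $h=1$. It then implies that $\Ext^j_{\C_X}(\DR\shm,\DR\shn)=0$ for $j<0$ and all coherent $\shd_X$-modules $\shm,\shn$, with no continuity condition on morphisms.

The case $h=1$ is treated in Section \ref{sec:D}. Its main step is a vanishing theorem for cohomology with supports in suitable compact sets, in terms of the dimension of the fibres of the characteristic variety. In Section \ref{sec:R} we treat the modules killed by $h$ and combine the two cases. Non-holonomic modules are needed even for Theorem \ref{th:main}, because the $\shd_{X\times\C/\C}$-module induced by a holonomic $\shr_{X\times\C}$-module is in general not holonomic along $z=0$.

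The change of coefficients cannot be avoided. For $n\geq2$, no t-structure on any full triangulated subcategory of $\rD(p^{-1}\sho_\C)$ makes the de~Rham complex of the trivial harmonic bundle on $\C^n$ perverse (Proposition \ref{prop:nogo}). Coherence cannot be dropped either (Example \ref{ex:noncoh}).

\section{Relative perversity without constructibility}\label{sec:perv}

We set $\ell=\dim S$, $\sho=\sho_\shx$ and $\Omega^k=\Omega^k_{\shx/S}$. For a complex $F$ of any kind, the notation $F\in\rD^{\leq k}$ (resp.\ $F\in\rD^{\geq k}$) means that its cohomology vanishes in degrees $>k$ (resp.\ $<k$). If $W$ is locally closed, $F_W$ is the extension by zero of $F_{|W}$. Our conventions for sheaves are those of \cite{KS90}.

\subsection{Modules over the de Rham algebra}
Let $\rD(\sha_h)$ be the unbounded derived category of sheaves of differential graded $\sha_h$-modules. The use of such modules in $\shd$-module theory is classical (see \cite{Kapranov91}); here we invert all quasi-isomorphisms. The category $\rD(\sha_h)$ is the homotopy category of a presentable stable $\infty$-category, in which homotopy limits and colimits are taken. The forgetful functors to $\rD(\pOS)$ and $\rD(\C_\shx)$ are conservative and commute with these limits and colimits. The first one has the left adjoint $\sha_h\otimes^L_{\pOS}(\cdot)$. We set
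\[
F[h^{-1}]=\hocolim(F\xrightarrow{h}F\xrightarrow{h}\cdots),\qquad
T_hF=\holim(\cdots\xrightarrow{h}F\xrightarrow{h}F).
\]

\begin{lemma}\label{lem:inverth}
If $h$ is invertible, the forgetful functor $\rD(\sha_h)\to\rD(\pOS)$ is an equivalence. In general, for $F,G$ in $\rD(\sha_h)$ we have
\[
\sha_h\otimes^L_{\pOS}F[h^{-1}]\simeq F[h^{-1}],\qquad
\RHom_{\sha_h}(F,T_hG)\simeq\RHom_{\pOS}(F,T_hG).
\]
\end{lemma}

\begin{proof}
Multiplication by $h^k$ on $k$-forms identifies $\sha_1[h^{-1}]$ with $\sha_h[h^{-1}]$. By the relative Poincar\'e lemma, $\pOS\to\sha_h$ is therefore a quasi-isomorphism after inverting $h$. This proves the first assertion. It also shows that the unit $F\to\sha_h\otimes^L_{\pOS}F$ becomes an isomorphism after inverting $h$. The counit is a left inverse of the unit, so its cone $C$ satisfies $C[h^{-1}]=0$. This is the first formula. The second follows from $\RHom_{\sha_h}(C,T_hG)\simeq\RHom_{\sha_h}(C[h^{-1}],G)=0$.
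\end{proof}

From now on we identify $\rD(\sha_1)$ with $\rD(\pOS)$.

\subsection{The two t-structures}

\begin{definition}
We denote by $\pD^{\leq0}(\sha_h)$ the full subcategory of $\rD(\sha_h)$ defined by \eqref{eq:supp}, and by $\piD^{\geq0}(\sha_h)$ the one defined by \eqref{eq:cosupp}.
\end{definition}

Both conditions only involve the underlying complex of sheaves of vector spaces.

\begin{proposition}\label{prop:t}
These subcategories belong to uniquely determined t-structures $(\pD^{\leq0},\pD^{\geq0})$ and $(\piD^{\leq0},\piD^{\geq0})$ on $\rD(\sha_h)$. The category $\piD^{\leq0}$ is generated under homotopy colimits and extensions by the objects $(\sha_h)_W[n-\codim W]$, for $W$ a submanifold of $\shx$. Membership in each of the four subcategories is a local property on $\shx$, and the truncation functors preserve bounded complexes.
\end{proposition}

\begin{proof}
We use \cite[Prop.\,1.4.4.11]{LurieHA}: in a presentable stable $\infty$-category, a presentable full subcategory stable under colimits and extensions is the part $\leq0$ of a t-structure, and this applies to the subcategory generated in this way by any set of objects.

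The functors $R\Gamma_c(Z,\cdot)$ commute with colimits, and $\pD^{\leq0}$ is the fibre product of $\rD(\sha_h)$ and $\prod_Z\rD^{\leq\dim Z}(\C)$ over $\prod_Z\rD(\C)$. It is presentable by \cite[Prop.\,5.5.3.13]{LurieHTT}, and it is stable under colimits and extensions. This gives the first t-structure. The objects $(\sha_h)_W[n-\codim W]$ generate a t-structure, and its part $\geq0$ is defined by \eqref{eq:cosupp} because $\RHom_{\sha_h}((\sha_h)_W,F)=R\Gamma_W(\shx,F)$.

Let $j$ be an open inclusion. Both $j^{-1}$ and its left adjoint $j_!$ preserve \eqref{eq:supp}, and both preserve the generators of $\piD^{\leq0}$. Hence $j^{-1}$ is t-exact for both t-structures. It thus commutes with the truncations, which gives the local nature of the four conditions.

Taking points for $Z$ and open sets for $W$, we get $\pD^{\leq0}\subset\rD^{\leq0}$ and $\piD^{\geq0}\subset\rD^{\geq-n}$. Since $Z$ has cohomological dimension $2\dim Z$, every object of $\rD^{\leq-n}$ satisfies \eqref{eq:supp}. This applies to $(\sha_h)_U[2n]$ for $U$ open, so $\pD^{\geq0}\subset\rD^{\geq-2n}$. Finally $\piD^{\leq0}\subset\rD^{\leq n+\ell}$, as one sees on the generators. The truncation triangles now show that the truncations of a bounded complex are bounded.
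\end{proof}

An object is \emph{perverse} if it lies in $\pD^{\leq0}\cap\pD^{\geq0}$, and \emph{dual perverse} if it lies in $\piD^{\leq0}\cap\piD^{\geq0}$. By definition, $G$ belongs to $\pD^{\geq0}(\sha_h)$ if and only if
\[
\RHom_{\sha_h}(F,G)\in\rD^{\geq0}\quad\text{for every $F$ satisfying \eqref{eq:supp}}.
\]
For both t-structures the part $\leq0$ is stable under homotopy colimits and extensions, and the part $\geq0$ under homotopy limits and extensions.

\begin{remark}
Let $S$ be a point and $h=1$. If $Z$ has dimension $d$ and is closed in an open set $U$, the dual of $H^j_c(Z,F)$ is $\Hom(F_{|U},\C_Z[2d-j])$. Consider any family of t-structures on the categories $\rD(\C_U)$, compatible with restriction, whose hearts contain the usual perverse sheaves. The formula shows that its part $\leq0$ is contained in $\pD^{\leq0}$, so that its part $\geq0$ contains $\pD^{\geq0}$. In this sense, belonging to $\pD^{\geq0}$ is the strongest possible cosupport condition.
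\end{remark}

\begin{lemma}\label{lem:generators}
Let $W\subset\shx$ be a closed analytic subset of codimension $\geq c$.
\begin{enumerate}
\item\label{gen1}
For each open set $U$, we have $(\sha_h)_{U\cap W}[n-c]\in\piD^{\leq0}(\sha_h)$.
\item\label{gen2}
For each $\pOS$-module $E$ supported in $W$, we have $E[n-c]\in\piD^{\leq0}(\pOS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $W$ has a finite filtration by closed analytic subsets whose successive differences are submanifolds of codimension $\geq c$. This gives \eqref{gen1}. For \eqref{gen2}, take a left resolution of $E$ by direct sums of sheaves $(\pOS)_{U\cap W}$.
\end{proof}

\subsection{A vanishing criterion}
The next statement replaces local constancy along strata. Its proof reconstructs a complex from its sections with compact support, which is the idea of the covariant form of Verdier duality \cite[\S5.5.5]{LurieHA}. It will be important that any basis of the topology may be used.

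\begin{proposition}\label{prop:criterion}
Assume that $\shx=X\times S$. Let $F\in\rD^-(\pOS)$, $G\in\rD^+(\pOS)$ and $d\in\Z$. Suppose that the topology of $X$ has a basis $\fU$ of relatively compact open sets such that, for all $U\in\fU$,
\[
Rp_!(F_{U\times S})\in\rD^{\leq d}\qquad\text{and}\qquad Rp_*R\Gamma_{\ov U\times S}G\in\rD^{\geq d}.
\]
Then $\Rhom_{\pOS}(F,G)\in\rD^{\geq0}$.
\end{proposition}

\begin{proof}
The assumptions are inherited by open subsets of the form $X'\times S'$, so it is enough to prove that $\RHom_{\pOS}(F,G)\in\rD^{\geq0}$.

Let first $\Phi$ be a c-soft sheaf on $X$, and let $\mathfrak V$ be a basis of the topology of an open set $V\subset X$. Consider the augmented complex of sheaves
\[
\cdots\to\bigoplus_{U_0\subset U_1}\Phi_{U_0}\to\bigoplus_{U_0}\Phi_{U_0}\to\Phi_V\to0,
\]
whose $k$th term is indexed by the chains $U_0\subset\dots\subset U_k$ in $\mathfrak V$, with the alternating sum of the face maps as differential. Its stalk at $y\in V$ is the tensor product of $\Phi_y$ with the augmented chain complex of the ordered set $\{U\in\mathfrak V\mid y\in U\}$. This ordered set is cofiltered, so the complex is exact. Its terms are c-soft, and $\Gamma_c(X,\cdot)$ has finite cohomological dimension. Hence
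\begin{equation}\label{eq:cosheaf}
C_\bullet(\mathfrak V,\Phi):=\bigoplus_{U_0\subset\dots\subset U_\bullet}\Gamma_c(U_0,\Phi)\quad\text{is a resolution of }\Gamma_c(V,\Phi).
\end{equation}

Let now $E$ be a $\pOS$-module whose restriction to each fibre of $p$ is c-soft. Summing over chains in $\fU$, we set
\[
L_k(E)=\bigoplus_{U_0\subset\dots\subset U_k}\bigl(p^{-1}p_!(E_{U_0\times S})\bigr)_{\ov U_k\times S}.
\]
The face map omitting $U_0$ is induced by $E_{U_0\times S}\to E_{U_1\times S}$, the one omitting $U_k$ is the restriction to $\ov U_{k-1}\times S$, and the others are identities. The adjunction morphism $p^{-1}p_!(E_{U\times S})\to E_{U\times S}$ factors through the restriction to $\ov U\times S$, since its target is supported there. This defines an augmentation $L_\bullet(E)\to E$, and we claim that it is a resolution. Fix $(x,s)$ and set $\Phi=E_{|X\times\{s\}}$. The family $\fU_x=\{U\in\fU\mid x\notin\ov U\}$ is a basis of the topology of $X\setminus\{x\}$. By base change,
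\[
L_\bullet(E)_{(x,s)}=C_\bullet(\fU,\Phi)/C_\bullet(\fU_x,\Phi).
\]
By \eqref{eq:cosheaf}, this is a resolution of $\Gamma_c(X,\Phi)/\Gamma_c(X\setminus\{x\},\Phi)=\Phi_x$, as claimed.

Represent $F$ by a complex bounded above. After tensoring over $\C$ with the inverse image of the $C^\infty$ de~Rham complex of $X$, we may assume that its terms are c-soft on the fibres of $p$. Since it is bounded above, $F$ is then quasi-isomorphic to the total complex of $L_\bullet(F)$. The latter has an exhaustive increasing filtration with graded pieces $L_k(F)[k]$, $k\geq0$. By adjunction,
\[
\RHom_{\pOS}(L_k(F),G)\simeq\prod_{U_0\subset\dots\subset U_k}\RHom_{\sho_S}\bigl(Rp_!(F_{U_0\times S}),Rp_*R\Gamma_{\ov U_k\times S}G\bigr),
\]
and this lies in $\rD^{\geq0}$. The property $\RHom(\cdot,G)\in\rD^{\geq0}$ is stable under $[1]$, extensions and homotopy colimits, so it holds for $F$.
\end{proof}

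\subsection{$S$-$\C$-constructible complexes}
Let $\shx=X\times S$ and $h=1$. We recall the following from \cite[\S\S2.4--2.7]{MFS13}. For $F$ in the constructible category $\rD^\rb_\cc(\pOS)$, there is a complex stratification $(X_\alpha)$ of $X$ such that $i_\alpha^{-1}F$ and $i_\alpha^!F$ are, locally on $X_\alpha$, inverse images of objects of $\rD^\rb_\coh(\sho_S)$. Here $i_\alpha$ is the inclusion of $X_\alpha\times S$. We write $i_x$ for the inclusion of $\{x\}\times S$ and set $d_\alpha=\dim X_\alpha$. The perverse t-structure on $\rD^\rb_\cc(\pOS)$ is given by
\begin{align*}
F\in\pD^{\leq0}_\cc&\iff i_\alpha^{-1}F\in\rD^{\leq-d_\alpha}\text{ for all }\alpha,\\
F\in\pD^{\geq0}_\cc&\iff i_\alpha^!F\in\rD^{\geq-d_\alpha}\text{ for all }\alpha,
\end{align*}
and the latter condition amounts to $i_x^!F\in\rD^{\geq d_\alpha}$ for $x\in X_\alpha$. The functor $\bD=\Rhom_{\pOS}(\cdot,p^!\sho_S)$ is an involution of $\rD^\rb_\cc(\pOS)$, and $i_x^{-1}\bD F\simeq\Rhom_{\sho_S}(i_x^!F,\sho_S)$. The dual t-structure, studied in \cite{FMF18}, is $\piD_\cc^{\leq0}=\bD(\pD_\cc^{\geq0})$, $\piD_\cc^{\geq0}=\bD(\pD_\cc^{\leq0})$.

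\begin{proposition}\label{prop:cc}
The inclusion $\rD^\rb_\cc(\pOS)\subset\rD(\pOS)$ is t-exact for $\mathrm p$ and for $\pi$. Hence the t-structures of Proposition \ref{prop:t} induce those of \cite{MFS13,FMF18} on $\rD^\rb_\cc(\pOS)$.
\end{proposition}

\begin{proof}
There are four inclusions to check. They are local, so we may assume that there are finitely many strata.

Let $F\in\pD^{\leq0}_\cc$ and let $Z$ be a submanifold of a fibre. The analytic set $Z_\alpha=Z\cap(X_\alpha\times S)$ has dimension $e\leq\min(\dim Z,d_\alpha)$. So $H^j_c(Z_\alpha,F)=0$ for $j>2e-d_\alpha$, and in particular for $j>\dim Z$. Thus $F\in\pD^{\leq0}$.

For the same $F$, let us show that $R\Gamma_W\bD F\in\rD^{\geq\codim W-n}$ for each submanifold $W$, which gives $\bD F\in\piD^{\geq0}$. By stratifying $W$ and working locally, we may assume that $W$ is closed and that $p$ maps it submersively to a closed submanifold $T\subset S$. Let $r=\codim T$ and let $d$ be the dimension of the fibres of $W\to T$. Then $Rp_!F_W$ lies in $\rD^{\leq d}$ and is supported in $T$. Since $R\Gamma_T\sho_S\in\rD^{\geq r}$, we find
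\[
R\Gamma_W(\shx,\bD F)\simeq\RHom_{\sho_S}(Rp_!F_W,R\Gamma_T\sho_S)\in\rD^{\geq r-d}.
\]
The same holds on every open subset, and $r-d=\codim W-n$.

Let $G\in\pD^{\geq0}_\cc$ and let $F$ be any complex satisfying \eqref{eq:supp}. Near the closure of a small coordinate ball $U$ of $X_\alpha$, we have $i_\alpha^!G\simeq p^{-1}G'$ with $G'\in\rD^{\geq-d_\alpha}$. Hence $Rp_*R\Gamma_{\ov U\times S}\,i_\alpha^!G\simeq G'[-2d_\alpha]$ lies in $\rD^{\geq d_\alpha}$. Proposition \ref{prop:criterion}, applied on $X_\alpha\times S$ with $d=d_\alpha$, gives
\[
\RHom(F_{X_\alpha\times S},G)=\RHom(i_\alpha^{-1}F,i_\alpha^!G)\in\rD^{\geq0}.
\]
As $F$ is an iterated extension of the $F_{X_\alpha\times S}$, we get $G\in\pD^{\geq0}$.

For the same $G$ and $x\in X_\alpha$, the support of $\shh^j\Rhom_{\sho_S}(i_x^!G,\sho_S)$ has codimension $\geq j+d_\alpha$ in $S$. So, locally on $X_\alpha$, the sheaf $\shh^ji_\alpha^{-1}\bD G$ is supported in an analytic set of codimension $\geq n+j$ in $\shx$. By Lemma \ref{lem:generators}\eqref{gen2}, and since extension by zero from an open set preserves $\piD^{\leq0}$, each $(\bD G)_{X_\alpha\times S}$ lies in $\piD^{\leq0}$. Hence so does $\bD G$.
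\end{proof}

\section{The de Rham complex of a coherent $\shd_{\shx/S}$-module}\label{sec:D}

In this section we prove Theorem \ref{th:main2} for $h=1$. We write $\shd=\shd_{\shx/S}$, $\DR\shm=(\Omega^\bullet\otimes_\sho\shm,\nabla)$ and $\Sol\shm=\Rhom_\shd(\shm,\sho)$.

\subsection{Duality and characteristic variety}
For a coherent $\shd$-module $\shn$, we set $\wt\shn=\shd_\shx\otimes_\shd\shn$. We will use the following known facts.

\begin{properties}\label{facts}\mbox{}
\begin{enumerate}
\item\label{F1}
Coherent $\shd$-modules locally have finite resolutions by free modules of finite rank. The functor $\bD\shm=\Rhom_\shd(\shm,\shd)\otimes_\sho(\Omega^n)^{\otimes-1}[n]$ is an involution of $\rD^\rb_\coh(\shd)$, and $\Sol\simeq\DR\circ\bD$ (see \cite[\S\S3.1, 3.3]{MFS13}).
\item\label{F2}
The ring $\shd_\shx$ is flat over $\shd$, and $\Char\wt\shn$ is the inverse image of $\Char\shn$ by $T^*\shx\to T^*(\shx/S)$ (see \cite[\S3.2]{MFS13}). We have $\Sol\shn=\Rhom_{\shd_\shx}(\wt\shn,\sho)$, and $SS(\Sol\shn)=\Char\wt\shn$ (see \cite[Th.\,11.3.3]{KS90}).
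\item\label{F3}
For a coherent module $\shm$, the characteristic variety of $\shn_c:=\shh^{c-n}\bD\shm$ has codimension $\geq c$ in $T^*(\shx/S)$. This is \cite[Th.\,2.19]{Kashiwara03} applied to $\wt\shm$, as noted in \cite[\S2]{FMF18}.
\item\label{F4}
(Cauchy-Kowalevskaya-Kashiwara theorem, see \cite[\S4.3]{HTT08}.) If a submanifold $Y\subset\shx$ is non-characteristic for a coherent $\shd_\shx$-module, then the derived inverse image of this module on $Y$ is a coherent $\shd_Y$-module. Its absolute solution and de~Rham complexes, unshifted, are the restrictions to $Y$ of those of the given module.
\end{enumerate}
\end{properties}

For $a\in\shx$, let $\delta_\shn(a)\in\{-\infty,0,\dots,n\}$ be the dimension of the fibre of $\Char\shn$ at $a$. For $k\in\Z$, the set $E_k(\shn)=\{\delta_\shn\geq k\}$ is closed analytic. Indeed, for $k\leq0$ it is the support of $\shn$, and for $k\geq1$ one applies Remmert's theorems to the projectivization of $\Char\shn$, which is proper over $\shx$. As $T^*(\shx/S)$ has dimension $2n+\ell$, we get
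\begin{equation}\label{eq:Ek}
\codim\Char\shn\geq c\quad\Longrightarrow\quad\dim E_k(\shn)\leq2n+\ell-c-k.
\end{equation}

\subsection{Solutions with supports in a compact set}
In this subsection $\shx=X\times S$, with $X$ open in $\C^n$. We need the microlocal Morse lemma in the following form (compare \cite[Prop.\,5.4.17]{KS90}).

\begin{lemma}\label{lem:morse}
Let $H\in\rD^\rb(\C_{X\times S})$ be supported in $K\times S$, with $K$ compact, and let $\varphi\geq0$ be a $C^\infty$ function on $X$. Assume that no covector of $SS(H)$ over $\{\varphi>0\}\times S$ has $X$-component $-d\varphi$. Then $Rp_*R\Gamma_{\{\varphi=0\}\times S}H\simeq Rp_*H$.
\end{lemma}

\begin{proof}
It is enough to prove that $R\Gamma(\{\varphi>0\}\times V,H)=0$ for each open set $V\subset S$ diffeomorphic to $\R^{2\ell}$. The map $f=(\log\varphi,p):\{\varphi>0\}\times V\to\R\times V$ is proper on the support of $H$. By \cite[Prop.\,5.4.4]{KS90}, the $\R$-component of any covector of $SS(Rf_*H)$ is $\geq0$. By \cite[Props.\,5.2.3 and 3.5.3]{KS90}, applied to the cone $\R_{\leq0}\times\{0\}$ in $\R\times\R^{2\ell}$, the restriction morphism
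\[
R\Gamma(\R\times V,Rf_*H)\to R\Gamma((b,\infty)\times V,Rf_*H)
\]
is then an isomorphism for every $b$. Its target is zero for large $b$.
\end{proof}

\begin{proposition}\label{prop:depth}
Let $\shn$ be a coherent $\shd$-module, let $a$ be a point of its support and set $m=n-\delta_\shn(a)$. After shrinking $X\times S$ around $a$, the topology of $X$ has a basis $\fU$ of relatively compact open sets such that
\[
Rp_*R\Gamma_{\ov U\times T}\Sol\shn\in\rD^{\geq n+m+r}
\]
for all $U\in\fU$ and all closed submanifolds $T\subset S$ of codimension $r$.
\end{proposition}

\begin{proof}
Set $G=\Sol\shn$. The fibre of $\Char\shn$ at $a$ is an algebraic cone of dimension $n-m$, so a generic linear subspace of dimension $m$ meets it only at the origin. We can therefore choose linear coordinates $(y,t)\in\C^{n-m}\times\C^m$, with dual coordinates $(\eta,\tau)$, such that this fibre meets $\{\eta=0\}$ only at the origin. Since $\Char\shn$ is closed and conic, after shrinking there is $C>0$ such that
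\begin{equation}\label{eq:cone}
|\tau|\leq C|\eta|\quad\text{on }\Char\wt\shn=SS(G).
\end{equation}
Here $|\cdot|$ is the Euclidean norm, and below $\langle\,,\rangle$ is the real pairing. We also assume that $\shn$ has a finite presentation on $X\times S$.

Fix $\lambda>C$. Let $\fU$ consist of the interiors of those compact convex sets
\[
K=\bigl\{(y,t)\bigm|\max_i|y_i-y_i^o|+\lambda|t-t^o|\leq\rho\bigr\},\qquad\rho>0,
\]
which are contained in $X$. Fix such a set $K$, and translate so that $(y^o,t^o)=0$. Then $K_0=K\cap\{t=0\}$ is a closed polydisc in $\C^{n-m}$.

\smallskip
\emph{Step 1: passing from $K$ to $K_0$.} There is nothing to do if $m=0$. Otherwise, let $x=(y,t)\in K$ with $t\neq0$, and let $\xi'=(\eta',\tau')$ be a covector of $SS(\C_K)$ at $x$. As $K$ is convex with nonempty interior, we have $\langle\xi',x'-x\rangle\geq0$ for all $x'\in K$ (see \cite[Prop.\,5.3.8]{KS90}). The points $x'=(y+w,0)$ with $|w|\leq\lambda|t|$ belong to $K$. Therefore
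\begin{equation}\label{eq:normal}
-\langle\tau',t\rangle\geq\lambda\,|t|\,|\eta'|.
\end{equation}
In particular $|\tau'|\geq\lambda|\eta'|$. Together with \eqref{eq:cone}, this shows that, over $\{t\neq0\}$, the sets $SS(G)$ and $SS(\C_{K\times S})$ meet only in the zero section. By \cite[Prop.\,5.4.14(ii)]{KS90}, the complex $H=R\Gamma_{K\times S}G$ satisfies there
\[
SS(H)\subset SS(G)-SS(\C_{K\times S}).
\]
So the $X$-component of a covector of $SS(H)$ has the form $(\eta-\eta',\tau-\tau')$, subject to \eqref{eq:cone} and \eqref{eq:normal}. If $\eta=\eta'$, then
\[
\langle\tau-\tau',t\rangle\geq(\lambda-C)\,|t|\,|\eta|\geq0.
\]
This component is thus never equal to $-d|t|^2$. We apply Lemma \ref{lem:morse} with $\varphi=|t|^2$, and then the functor $R\Gamma_T$, and obtain
\[
Rp_*R\Gamma_{K\times T}G\simeq Rp_*R\Gamma_{K_0\times T}G.
\]

\emph{Step 2: restriction to $Y=\{t=0\}\times S$.} By \eqref{eq:cone}, the submanifold $Y$ is non-characteristic for $G$ and for $\wt\shn$. Let $\wt\shn_Y=\sho_Y\otimes_\sho\wt\shn$. By \cite[Prop.\,5.4.13]{KS90} and Properties \ref{facts}\eqref{F4},
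\[
(R\Gamma_YG)_{|Y}\simeq G_{|Y}[-2m]\simeq\Rhom_{\shd_Y}(\wt\shn_Y,\sho_Y)[-2m].
\]
It remains to show that
\begin{equation}\label{eq:onY}
Rp_*R\Gamma_{K_0\times T}\Rhom_{\shd_Y}(\wt\shn_Y,\sho_Y)\in\rD^{\geq n-m+r}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:onY} near a point $s\in T$.} Since $\shn$ has a finite presentation, the coherent $\shd_Y$-module $\wt\shn_Y$ is an increasing union of coherent $\sho_Y$-submodules. One of them generates it near the compact polydisc $K_0\times\{s\}$. By Cartan's Theorem~A, $\wt\shn_Y$ is a quotient of a free $\shd_Y$-module of finite rank near this polydisc, and the kernel is again an increasing union of coherent $\sho_Y$-submodules. Iterating, we obtain a partial free resolution of any prescribed length in a neighbourhood of $K_0\times\{s\}$. This reduces \eqref{eq:onY} to
\[
Rp_*R\Gamma_{K_0\times T}\sho_Y\in\rD^{\geq N},\qquad N=n-m+r.
\]
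In local coordinates on $S$ adapted to $T$, this is the classical vanishing of $H^j_{P\times V}(\C^N\times V,\sho)$ for $j<N$, where $P=\prod P_i$ is a product of closed discs and points, and $V$ is an open polydisc. One checks it by Laurent expansion on the Stein covering of $(\C^N\setminus P)\times V$ by the $N$ open sets $\{w_i\notin P_i\}$.
\end{proof}

\subsection{The de Rham complex}

\begin{proposition}\label{prop:solc}
Let $\shn$ be a coherent $\shd$-module with $\codim\Char\shn\geq c$. Then $\Sol\shn[c]$ belongs to $\pD^{\geq0}(\pOS)$.
\end{proposition}

\begin{proof}
Set $G=\Sol\shn[c]$ and let $F$ satisfy \eqref{eq:supp}. We prove that $\Rhom_{\pOS}(F_W,G)\in\rD^{\geq0}$ for each closed analytic subset $W$ of $\shx$, by induction on $w=\dim W$. The case $W=\shx$ gives the result.

By \eqref{eq:Ek}, there is a closed analytic subset $W'\subset W$ of dimension $<w$ such that $\Sigma=W\setminus W'$ is a submanifold of dimension $w$, the map $p_{|\Sigma}$ has locally constant rank, and
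\[
\delta_\shn\leq2n+\ell-c-w\quad\text{on }\Sigma.
\]
In view of the triangle $F_\Sigma\to F_W\to F_{W'}\xrightarrow{+1}$, it is enough to treat $\Rhom_{\pOS}(F_\Sigma,G)$. This complex is the derived direct image of its restriction to $\shx\setminus W'$, and that restriction is supported in $\Sigma$. So we may work near a point $a\in\Sigma$, which we may take in the support of $\shn$.

We can then assume that $\shx=X\times S$ as in Proposition \ref{prop:depth}, that $\Sigma$ is closed, and that $p$ maps $\Sigma$ submersively to a closed submanifold $T\subset S$. Let $r=\codim T$ and let $d$ be the dimension of the fibres of $\Sigma\to T$, so that $w=d+\ell-r$. The integer $m=n-\delta_\shn(a)$ satisfies
\[
m\geq n-(2n+\ell-c-w)=c+d-n-r.
\]
Set $G'=R\Gamma_{X\times T}G$. Proposition \ref{prop:depth} provides a basis $\fU$ such that, for $U\in\fU$,
\[
Rp_*R\Gamma_{\ov U\times S}G'\in\rD^{\geq n+m+r-c}\subset\rD^{\geq d}.
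\]
On the other hand, the stalk of $Rp_!((F_\Sigma)_{U\times S})$ at $s$ is $R\Gamma_c(\Sigma\cap(U\times\{s\}),F)$, which lies in $\rD^{\leq d}$ by \eqref{eq:supp}. Since $F_\Sigma$ is supported in $X\times T$, Proposition \ref{prop:criterion} gives
\[
\Rhom_{\pOS}(F_\Sigma,G)\simeq\Rhom_{\pOS}(F_\Sigma,G')\in\rD^{\geq0}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:DR}
For every coherent $\shd$-module $\shm$, the complex $\pDR\shm$ is perverse.
\end{theorem}

\begin{proof}
The complex $\bD\shm$ is a finite iterated extension of the objects $\shn_c[n-c]$. Hence $\pDR\shm\simeq\Sol(\bD\shm)[n]$ is an iterated extension of the objects $\Sol\shn_c[c]$. It lies in $\pD^{\geq0}$ by Properties \ref{facts}\eqref{F3} and Proposition \ref{prop:solc}.

Condition \eqref{eq:supp} is local and $\pDR\shd\simeq\Omega^n$. By using a finite free resolution of $\shm$, we are reduced to checking that $\sho$ satisfies \eqref{eq:supp}. Let $Z$ be a submanifold of dimension $d$ of a fibre. The Mayer-Vietoris sequence and passage to the limit show that it suffices to treat the open subsets of $Z$ that are contained in a chart in which $Z$ is a coordinate subspace $\C^d$. Consider the Dolbeault complex in these $d$ variables, with $C^\infty$ coefficients that are holomorphic in the other variables. Its restriction to $Z$ is a resolution of $\sho_{|Z}$ of length $d$ by $C^\infty_Z$-modules. Hence $H^j_c(Z,\sho)=0$ for $j>d$.
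\end{proof}

\subsection{The solution complex}
Support estimates of the following kind are due to Kashiwara (see \cite{Kashiwara70} and, for holonomic modules, \cite{Kashiwara75}). We include a proof for completeness.

\begin{lemma}\label{lem:ext}
For a coherent $\shd$-module $\shm$, the sheaf $\shh^i\Sol\shm$ is supported in a closed analytic subset of codimension $\geq i$ of $\shx$.
\end{lemma}

\begin{proof}
Replacing $\shm$ with $\wt\shm$, we may assume that $S$ is a point, so that $n=\dim\shx$. Then $\Sol\shm$ is an iterated extension of the complexes $\DR\shn_c[n-c]$. Through a point $a$ of the support of $\shn_c$ there passes a germ of submanifold of dimension $\delta_{\shn_c}(a)$ which is non-characteristic for $\shn_c$. By Properties \ref{facts}\eqref{F4}, the stalk $(\shh^k\DR\shn_c)_a$ vanishes for $k>\delta_{\shn_c}(a)$. So $\shh^i(\DR\shn_c[n-c])$ is supported in $E_{i+n-c}(\shn_c)$, which has dimension $\leq n-i$ by \eqref{eq:Ek}.
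\end{proof}

\begin{theorem}\label{th:Sol}
For every coherent $\shd$-module $\shm$, the complex $\pSol\shm$ is dual perverse.
\end{theorem}

\begin{proof}
It lies in $\piD^{\leq0}$ by Lemmas \ref{lem:ext} and \ref{lem:generators}\eqref{gen2}. The complex $\pSol\shd=\sho[n]$ satisfies \eqref{eq:cosupp}, since $R\Gamma_W\sho\in\rD^{\geq\codim W}$ for each submanifold $W$. Local finite free resolutions then give $\pSol\shm\in\piD^{\geq0}$.
\end{proof}

\begin{example}\label{ex:noncoh}
Theorem \ref{th:DR} fails for increasing unions of regular holonomic modules. Let $S$ be a point and $X=\C$. For a finite set $A\subset\C$, consider the polynomial ring $\shm_A=\sho(*A)[l_a\mid a\in A]$ with $\partial_xl_a=1/(x-a)$. The operator $\partial_x$ is onto on $\shm_A$, so $\DR\shm_A$ is a sheaf $L_A$. Outside $A$, it is locally the polynomial ring over $\C$ in the sections $c_a=l_a-\log(x-a)$, and the monodromy $\mu_a$ around $a$ translates $c_a$ by $-2\pi i$. Thus $\mu_a-1$ is onto. If a connected open set $U$ meets $A$, the space $H^2_c(U,L_A)$, which is the space of coinvariants of the monodromy on $U\setminus A$, is therefore zero. Let $A$ increase to a countable dense set, and put $\shm=\bigcup\shm_A$, $L=\bigcup L_A$. Then $L$ satisfies \eqref{eq:supp}. So $\pDR\shm=L[1]$ is a nonzero object of $\pD^{\leq-1}$, and is not perverse.
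\end{example}

\section{The de Rham complex of a coherent $\shr_h$-module}\label{sec:R}

\subsection{The de Rham and solution functors}
The ring $\shr=\shr_h$ is generated by $\sho$ and by symbols $\eth_v$, depending left $\sho$-linearly on a relative vector field $v$, with the relations
\[
[\eth_v,f]=h\,v(f),\qquad[\eth_v,\eth_w]=h\,\eth_{[v,w]}.
\]
The function $h$ is central. The graded ring of $\shr$ for the order filtration is the same as that of $\shd$. Consequently, as for $\shd$ (see \cite[Appendix]{Kashiwara03}), the ring $\shr$ is Noetherian and coherent modules locally have finite free resolutions, of uniformly bounded length. The morphism $\shr\to\shd$, $\eth_v\mapsto hv$, becomes an isomorphism after inverting $h$. It makes $\sho$ a left and $\Omega^n$ a right $\shr$-module. The functor
\[
\bD\shm=\Rhom_\shr(\shm,\shr)\otimes_\sho(\Omega^n)^{\otimes-1}[n]
\]
is an involution of $\rD^\rb_\coh(\shr)$.

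The de~Rham complex of a left $\shr$-module $\shm$ is $\DR\shm=\Omega^\bullet\otimes_\sho\shm$. In relative coordinates, with $\eth_i=\eth_{\partial_{x_i}}$, its differential is
\[
\omega\otimes u\longmapsto h\,d\omega\otimes u+\sum_idx_i\wedge\omega\otimes\eth_iu.
\]
It is a differential graded $\sha_h$-module. We define $\Sol\shm=\DR\bD\shm$ as an object of $\rD(\sha_h)$. The complex $\pDR\shr$ is a resolution of the right module $\Omega^n$, because its graded complex is a Koszul complex. Hence, for coherent $\shm$, the complexes of $\pOS$-modules underlying $\pDR\shm$ and $\Sol\shm$ are $\Omega^n\otimes^L_\shr\shm$ and the usual solution complex $\Rhom_\shr(\shm,\sho)$. In other words, if the index $1$ denotes the functors of Section \ref{sec:D}, we have in $\rD(\pOS)$
\begin{equation}\label{eq:underlying}
\pDR\shm\simeq\pDR_1(\shd\otimes^L_\shr\shm),\qquad\pSol\shm\simeq\pSol_1(\shd\otimes^L_\shr\shm).
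\end{equation}
For a coherent module $\shm$, the complex $\shd\otimes^L_\shr\shm$ lies in $\rD^\rb_\coh(\shd)$ and in $\rD^{\leq0}$. By Theorems \ref{th:DR} and \ref{th:Sol}, $\pDR\shm$ satisfies \eqref{eq:supp} and $\pSol\shm$ satisfies \eqref{eq:cosupp}. To obtain Theorem \ref{th:main2}, it remains to prove that
\begin{equation}\label{eq:goal}
\pDR\shm\in\pD^{\geq0}(\sha_h)\qquad\text{and}\qquad\pSol\shm\in\piD^{\leq0}(\sha_h).
\end{equation}
These properties are local and stable under extensions. We may thus use coordinates and assume that $S$ is connected. Then either $h=0$, in which case we set $\epsilon=0$, or $h$ is not a zero divisor, in which case we set $\epsilon=1$.

\subsection{Higgs modules}

\begin{proposition}\label{prop:higgs}
Property \eqref{eq:goal} holds for each coherent $\shr$-module $\shm$ such that $h\shm=0$.
\end{proposition}

\begin{proof}
A bar denotes reduction modulo $h$. The ring $\ov\shr=\ov\sho[\xi_1,\dots,\xi_n]$ is commutative, where $\xi_i$ is the class of $\eth_i$. The algebra $\ov\sha=\sha_h/h\sha_h$ is an exterior algebra over $\ov\sho$ with zero differential, and $\DR\shm$ is the Koszul complex of $\xi_1,\dots,\xi_n$ on $\shm$. As an $\sha_h$-module, $\ov\sha$ is either $\sha_h$ or the cone of $h:\sha_h\to\sha_h$. Let $I=(\xi_1,\dots,\xi_n)$.

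\smallskip
\emph{Step 1: the case $I\shm=0$.} Then $\shm$ is a coherent $\ov\sho$-module, and the exterior product gives an isomorphism of $\ov\sha$-modules
\[
\pDR\shm\simeq\shh\!om_{\ov\sho}(\ov\sha,\Omega^n\otimes_\sho\shm).
\]
Since $\ov\sha$ is $\ov\sho$-free of finite rank, adjunction gives
\[
\RHom_{\sha_h}(F,\pDR\shm)\simeq\RHom_{\ov\sho}(\ov\sha\otimes^L_{\sha_h}F,\Omega^n\otimes_\sho\shm).
\]
If $F$ satisfies \eqref{eq:supp}, it lies in $\rD^{\leq0}$. So does $\ov\sha\otimes^L_{\sha_h}F$, which is $F$ or the cone of $h$ on $F$. The right-hand side is then in $\rD^{\geq0}$, and $\pDR\shm\in\pD^{\geq0}$.

For the solution complex, we use the change of rings isomorphisms
\begin{align*}
\Rhom_\shr(\shm,\shr)[n]&\simeq\Rhom_{\ov\shr}(\shm,\ov\shr)[n-\epsilon]\\
&\simeq\Rhom_{\ov\sho}(\shm,\ov\sho)[-\epsilon]\simeq\Rhom_\sho(\shm,\sho).
\end{align*}
They show that $\she_j=\shh^j\bD\shm$ is killed by $h$ and by $I$, and is isomorphic to $\shext^j_\sho(\shm,\sho)$. Its support $W_j$ therefore has codimension $\geq j$. Now $\pSol\shm$ is an iterated extension of the objects $\ov\sha\otimes_{\ov\sho}\she_j[n-j]$. Resolving $\she_j$ by direct sums of sheaves $\ov\sho_{U\cap W_j}$, we see by Lemma \ref{lem:generators}\eqref{gen1} that these objects lie in $\piD^{\leq0}$.

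\smallskip
For a general $\shm$, Step 1 gives \eqref{eq:goal} for each $\shm/I^k\shm$. It is then enough to prove that
\[
\holim_k\DR(I^k\shm)=0\qquad\text{and}\qquad\hocolim_k\Sol(I^k\shm)=0,
\]
since $\pDR\shm$ is then the homotopy limit of the $\pDR(\shm/I^k\shm)$, and $\pSol\shm$ is the homotopy colimit of the $\pSol(\shm/I^k\shm)$. Both equalities can be checked locally in $\rD(\C_\shx)$.

\smallskip
\emph{Step 2: the limit.} Let $P$ be a compact polydisc near which $\shm$ has a finite presentation over $\sho[\xi]$. The ring $B=\Gamma(P,\sho)$ is Noetherian \cite{Frisch67}, and $\sho_a$ is $B$-flat for $a\in P$. On the interior of $P$ we have $\shm=\sho\otimes_BM$ for some $B[\xi]$-module $M$ of finite type. Let $(C,\partial)$ be the Koszul complex of $M$ and let $C'=\ker\partial$. By flatness, $\DR(I^k\shm)=\sho\otimes_BI^kC$. The ideal $I$ kills the cohomology of $C$. By the Artin-Rees lemma, there is thus an integer $e$ such that, for all $k\geq0$,
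\[
C'\cap I^{k+e}C\subset I^{k+1}C'\subset I^k\partial C=\partial(I^kC).
\]
So $\DR(I^{k+e}\shm)\to\DR(I^k\shm)$ is zero on the cohomology sheaves. These complexes are concentrated in degrees $0,\dots,n$, so a composition of $n+1$ such morphisms is zero in $\rD(\C_\shx)$. The homotopy limit is therefore zero.

\smallskip
\emph{Step 3: the colimit.} The $j$th cohomology sheaf of the homotopy colimit has stalk
\[
\varinjlim_k\Ext^j_{\shr_a}(I^k\shm_a,\sho_a)=\varinjlim_k\Ext^{j-\epsilon}_{\ov\shr_a}(I^k\shm_a,\ov\sho_a)
\]
at $a$. The ring $\ov\shr_a$ is commutative Noetherian and $I\ov\sho_a=0$. Hence each element of the minimal injective resolution $J^\bullet$ of $\ov\sho_a$ is killed by a power of $I$. As $I^k\shm_a$ is of finite type, any morphism $I^k\shm_a\to J^i$ vanishes on $I^{k'}\shm_a$ for large $k'$. The inductive limit is thus zero.
\end{proof}

\subsection{The general case}

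\begin{proof}[Proof of Theorem \ref{th:main2}]
We prove \eqref{eq:goal}. By Proposition \ref{prop:higgs} we may assume that $h$ is not a zero divisor. The kernels of the powers of $h$ on $\shm$ form a locally stationary sequence. Their union is locally a finite iterated extension of coherent modules killed by $h$, so it satisfies \eqref{eq:goal}. We may therefore assume that $h$ is injective on $\shm$. We then have a projective system of exact sequences
\[
0\to\shm\xrightarrow{h^k}\shm\to\shm/h^k\shm\to0,
\]
whose transition map is $h$ on the first term and the identity on the second. It gives distinguished triangles in $\rD(\sha_h)$
\begin{gather*}
T_h\pDR\shm\to\pDR\shm\to\holim_k\pDR(\shm/h^k\shm)\xrightarrow{+1},\\
\hocolim_k\pSol(\shm/h^k\shm)\to\pSol\shm\to(\pSol\shm)[h^{-1}]\xrightarrow{+1}.
\end{gather*}
By Proposition \ref{prop:higgs}, the homotopy limit lies in $\pD^{\geq0}$ and the homotopy colimit in $\piD^{\leq0}$. We are left with $T_h\pDR\shm$ and $(\pSol\shm)[h^{-1}]$.

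Set $\shm_1=\shd\otimes_\shr\shm$. For $i>0$, the coherent $\shd$-module $\shtor_i^\shr(\shd,\shm)$ vanishes after inverting $h$, so it is locally killed by a power of $h$. The functors $T_h$ and $(\cdot)[h^{-1}]$ vanish on an object on which $h$ is nilpotent. Hence \eqref{eq:underlying} gives, in $\rD(\pOS)$,
\[
T_h\pDR\shm\simeq T_h\pDR_1\shm_1,\qquad(\pSol\shm)[h^{-1}]\simeq(\pSol_1\shm_1)[h^{-1}].
\]
By Theorem \ref{th:DR}, the first object lies in $\pD^{\geq0}(\pOS)$. If $F\in\rD(\sha_h)$ satisfies \eqref{eq:supp}, Lemma \ref{lem:inverth} then gives
\[
\RHom_{\sha_h}(F,T_h\pDR\shm)\simeq\RHom_{\pOS}(F,T_h\pDR\shm)\in\rD^{\geq0},
\]
so that $T_h\pDR\shm\in\pD^{\geq0}(\sha_h)$. By Theorem \ref{th:Sol}, the second object lies in $\piD^{\leq0}(\pOS)$. The functor $\sha_h\otimes^L_{\pOS}(\cdot)$ commutes with colimits and sends the generators of $\piD^{\leq0}(\pOS)$ to those of $\piD^{\leq0}(\sha_h)$. By Lemma \ref{lem:inverth} again, $(\pSol\shm)[h^{-1}]\in\piD^{\leq0}(\sha_h)$.
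\end{proof}

Equivalently, both functors are t-exact: for $\shp\in\rD^\rb_\coh(\shr_h)$,
\begin{equation}\label{eq:texact}
{}^\mathrm{p}\shh^j\pDR\shp\simeq\pDR\shh^j\shp,\qquad{}^\pi\shh^j\pSol\shp\simeq\pSol\shh^{-j}\shp.
\end{equation}

The Dolbeault complex of a Higgs module only depends on the module near the zero section of the cotangent bundle. A converse must therefore involve twists. For a local holomorphic function $f$, let $\shp^f$ be obtained from $\shp$ by letting $\eth_v$ act as $\eth_v+v(f)$.

\begin{corollary}\label{cor:converse}
An object $\shp$ of $\rD^\rb_\coh(\shr_h)$ is concentrated in degree zero if and only if $\pDR(\shp^f)$ is perverse for every local holomorphic function $f$. If $h$ is invertible, it suffices to take $f=0$. In that case $\pSol\shp$ is perverse if and only if $\bD\shp$ is concentrated in degree zero.
\end{corollary}

\begin{proof}
By \eqref{eq:texact}, we have to show that a coherent module $\shm$ is zero if the relevant complexes $\pDR(\shm^f)$ are zero. Suppose first that $h$ is invertible, so that $\shr=\shd$, and that $\pDR\shm=0$. Then $\pSol\bD\shm=0$, so $\pSol\shn_c=0$ for all $c$ by \eqref{eq:texact}. By Properties \ref{facts}\eqref{F2}, each $\shn_c$ is zero, and so is $\shm$.

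In general, this shows that $\shm$ is supported in $\{h=0\}$. It is then locally killed by a power of $h$, and it suffices to prove that $\ov\shm=\shm/h\shm$ is zero. Taking $f=\sum c_ix_i$ and the top cohomology of $\DR(\shm^f)$, we find $\ov\shm=\sum_i(\xi_i+c_i)\ov\shm$ for all $c\in\C^n$. By the Nullstellensatz, the $\C[\xi]$-module of finite type $\ov\shm_a/\mathfrak m_a\ov\shm_a$ is zero for every $a\in\shx$. Suppose that the support $W$ of $\ov\shm$ is not empty, and give it its reduced structure. The ideal of $W$ acts locally nilpotently on $\ov\shm$, so $\sho_W\otimes_\sho\ov\shm$ also has support $W$. Choose locally a good filtration of the latter module. By Baire's theorem, its countably many graded pieces are all $\sho_{W,a}$-free at some point $a\in W$. Its stalk at $a$ is then free and nonzero, which contradicts $\ov\shm_a=\mathfrak m_a\ov\shm_a$.
\end{proof}

\section{Application to mixed twistor $\shd$-modules}
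We now take $\shx=X\times\C$, $S=\C$ and $h=z$, so that $\shr_h=\shr_{X\times\C}$. The de~Rham complex of \cite{Sabbah05} is written with the sheaves $z^{-k}\Omega^k$ and the differential $d$; multiplication by $z^k$ in degree $k$ identifies it with ours. An $\shr_{X\times\C}$-module $\shm$ underlies a mixed twistor $\shd$-module $(\shm',\shm'',C)$ if it is $\shm'$ or $\shm''$. We need two results of \cite{Mochizuki15} about such a module:
\begin{itemize}
\item
$\shm$ is coherent and strict;
\item
$\bD\shm$ is concentrated in degree zero and is strict, and in fact underlies a mixed twistor $\shd$-module (the duality theorem, \cite[Chap.\,13]{Mochizuki15}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have $\pSol\shm=\pDR\bD\shm$ and $\pDR\shm\simeq\pSol\bD\shm$. Theorem \ref{th:main2}, applied to the two modules $\shm$ and $\bD\shm$, shows that both complexes lie in both hearts.

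Let $z_o\in\C$, and let $Li_{z_o}^*$ be the derived restriction to $z=z_o$. It takes $\shr_{X\times\C}$-modules and $\sha_z$-modules to modules over the rings $\shr_{z_o}$ and $\sha_{z_o}$ attached to the constant map on $X$ and the constant $h=z_o$. It commutes with $\DR$, and also with $\bD$, as one sees on a local free resolution. By strictness, $Li_{z_o}^*\shm=\shm/(z-z_o)\shm$ and its dual $Li_{z_o}^*\bD\shm$ are coherent $\shr_{z_o}$-modules. The same argument therefore applies to them. For $z_o=0$, the complex $\DR(\shm/z\shm)$ is the Dolbeault complex.
\end{proof}

By Proposition \ref{prop:cc}, the restriction of Theorem \ref{th:main} to $X\times\C^*$, where the complexes are known to be constructible, gives back \cite[Th.\,1.1]{MFS13}. We end by determining what survives at $z=0$ if one keeps the coefficient ring $p^{-1}\sho_\C$ of that paper.

\begin{proposition}\label{prop:nogo}\mbox{}
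\begin{enumerate}
\item\label{nogo1}
Let $\shm$ underlie a mixed twistor $\shd$-module, and regard $\pDR\shm$ and $\pSol\shm$ as objects of $\rD(p^{-1}\sho_\C)$. Their perverse cohomology objects of nonzero degree are locally killed by a power of $z$. They are zero if $n=1$.
\item\label{nogo2}
Let $X$ be a nonempty open subset of $\C^n$ and let $\shm=\sho_{X\times\C}$. If $n\geq2$, no t-structure on a full triangulated subcategory of $\rD(p^{-1}\sho_\C)$ has $\pDR\shm$ in its heart. If $n\geq1$, no t-structure on a full triangulated subcategory of $\rD(\C_X)$ or $\rD(\sho_X)$ has $\pDR(\shm/z\shm)$ in its heart.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{nogo1} By the duality theorem it is enough to consider $\pDR\shm$. By \eqref{eq:underlying} and Theorem \ref{th:DR}, its perverse cohomology in degree $-i$ is $\pDR_1\shtor_i^\shr(\shd,\shm)$, which is locally killed by a power of $z$ for $i\neq0$. Let $n=1$. Then $\shext^c_\shr(\shm,\shr)=0$ for $c>1$, so the stalks of $\shm$ have projective dimension $\leq1$. Thus $\shtor_i=0$ for $i>1$, and the stalks of $\shtor_1$ embed in projective modules over the stalks of $\shd$. These have no $z$-torsion, so $\shtor_1=0$.

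\eqref{nogo2} An object $F$ of a heart satisfies $\Hom(F,F[-1])=0$. Let $\iota_i$ be the contraction with $\partial_{x_i}$, and let $\partial_i$ act on the coefficients of forms. The Dolbeault complex has zero differential, so $\iota_1$ defines a morphism of degree $-1$ which is nonzero on cohomology. This proves the second assertion. For $n\geq2$, set $\phi=\partial_2\iota_1-\partial_1\iota_2$. Cartan's formula gives
\[
d\phi+\phi d=\partial_2\partial_1-\partial_1\partial_2=0.
\]
So $\phi$ is a $p^{-1}\sho_\C$-linear morphism $\DR\shm\to\DR\shm[-1]$. Its restriction $Li_0^*\phi$ sends $x_2\,dx_1$ to $1$, and is therefore nonzero on the cohomology of the Dolbeault complex. Hence $\phi\neq0$ in $\rD(p^{-1}\sho_\C)$.
\end{proof}

\end{document}
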